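\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ds}{{(-\Delta)}^s}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the Faber-Krahn inequality for higher-order
fractional Laplacians on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Abatangelo and Jarohs: among open
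subsets of the line with prescribed measure, intervals minimize the first
Dirichlet eigenvalue of~$\Ds$. The proof is one induction, the same for
all~$s>0$, which bounds any test function pointwise by a function on an
interval with no larger energy. It also shows that for~$s>1/2$ there are no
other minimizers.
\end{abstract}

\maketitle

\section{Introduction}

For~$s>0$, the fractional Laplacian~$\Ds$ is the Fourier multiplier with
symbol~$|\xi|^{2s}$. On the real line its bilinear form and its energy are
\begin{align*}
\cE_s(u,v)=\int_\R|\xi|^{2s}\,\cF u(\xi)\,\overline{\cF v(\xi)}\;d\xi,
\qquad \cE_s(u)=\cE_s(u,u),
\end{align*}
where~$\cF$ is the unitary Fourier transform.

The \textit{Faber-Krahn inequality} asserts that, at fixed measure, the first
Dirichlet eigenvalue is smallest on a ball. For~$s\leq1$ it follows by
symmetric decreasing rearrangement~\cite{al}. For~$s=2$ it is Rayleigh's
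conjecture on the clamped plate, proved in dimensions two and three
in~\cite{nad,ab}; proofs in higher dimensions have been announced in the recent
preprints~\cite{sur,dsz1,dsz2}. For noninteger~$s>1$ the usual tools are
missing. The maximum principle can fail on disconnected sets~\cite{ajs-loss},
and the energy can increase when a function is replaced by its absolute
value~\cite{mn} or by its rearrangement~\cite[Section~4]{aj}. Since the
components of a set interact with each other, the question is nontrivial
already on the line.

The one-dimensional inequality for all~$s$ is due to Abatangelo and
Jarohs~\cite[Theorems~6.4 and~6.6]{aj}.\footnote{All numbered references
to~\cite{aj} are to its arXiv version.} They first study the sign of an
eigenfunction on each component, and then distinguish two cases. If the integer
part of~$s$ is even, they slide the components towards each other. If it is odd,
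they compute a second variation under translations of the negative part of the
eigenfunction, and they reach sets with infinitely many components through a
Hardy-type estimate.

The proof in this note does not depend on the parity of the integer part. It
uses no sign information on disconnected sets, no shape variation, and no Hardy
inequality. We obtain the following.
\begin{itemize}
\item Once the gaps of an open set~$\Omega\subset\R$ are closed, every test
function on~$\Omega$ lies below a test function on~$(0,|\Omega|)$ with no larger
energy, see Proposition~\ref{prop:main}.
\item The Faber-Krahn inequality follows in one line, see
Theorem~\ref{thm:fk}. For all~$s>1/2$ equality holds only for intervals; in the
odd case,~\cite{aj} states this for sets with uniformly separated components.
\item On three intervals, a first eigenfunction may change sign inside a
component, contrary to~\cite[Lemma~6.1]{aj}, see
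Paragraph~\ref{par:example}. This is a further reason to avoid sign
information.
\end{itemize}

Several ingredients come from earlier work. Lemma~\ref{lem:one} is Moreau's
decomposition in dual cones~\cite{moreau}, a familiar substitute for the
absolute value in higher-order problems~\cite[Chapter~3]{ggs}. It is combined
with a choice of signs on two balls in~\cite[Proposition~5.2]{aj}, and the
observation that shrinking a gap strengthens the interaction is used
in~\cite[Theorem~6.4]{aj}. The new step is to merge only two pieces at a time,
and to apply Moreau's decomposition again after each merging. With two pieces
there is only one interaction term, and we are free to choose its sign.

\section{Notation and known facts}

We fix~$s>0$. Functions are real-valued and are extended by zero to~$\R$, and
$\|\cdot\|$ is the norm of~$L^2(\R)$. For a nonempty open set~$\Omega\subset\R$
of finite measure, let~$\cH^s_0(\Omega)$ be the closure of~$C^\infty_c(\Omega)$
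in~$H^s(\R)$, and let
\begin{align*}
\lambda(\Omega)=\min\big\{\cE_s(u):u\in\cH^s_0(\Omega),\ \|u\|=1\big\}.
\end{align*}
The minimum is attained by compactness.\footnote{If~$u_k\rightharpoonup u$
in~$\cH^s_0(\Omega)$, then~$\cF u_k\to\cF u$ pointwise and boundedly,
because~$|\Omega|<\infty$. As
$\int_{|\xi|>R}|\cF u_k|^2\leq R^{-2s}\cE_s(u_k)$, we get~$u_k\to u$
in~$L^2(\R)$.} Hence it is positive, and~$\cH^s_0(\Omega)$ is a Hilbert space
with scalar product~$\cE_s$. For a bounded interval~$J$, dilation and
mollification show that~$\cH^s_0(J)$ consists of all~$u\in H^s(\R)$ which vanish
a.e.\ outside~$J$. On a general open set this last condition may define a larger
space. Appendix~\ref{sec:app}, which is not used elsewhere, extends the result
to that space and compares with the convention of~\cite{aj}.

We need two known facts.

\subsection{Functions with disjoint supports}
The distribution~$\cF^{-1}|\xi|^{2s}$ is even and homogeneous of degree~$-1-2s$,
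so away from the origin it is a multiple of~$|x|^{-1-2s}$. Thus there
is~$c_s\in\R$ such that
\begin{align}\label{eq:cross}
\cE_s(u,v)=c_s\int_\R\int_\R\frac{u(x)\,v(y)}{|x-y|^{1+2s}}\;dx\;dy
\end{align}
for all~$u,v\in C^\infty_c(\R)$ with disjoint supports and, by mollification,
for all~$u,v\in H^s(\R)$ with disjoint compact supports. Neither the value nor
the sign of~$c_s$ enters the proof. We set~$K(r)=|c_s|\,|r|^{-1-2s}$.

If~$J_1,J_2$ are disjoint bounded open intervals, possibly with a common
endpoint, then
\begin{align}\label{eq:touch}
|\cE_s(w_1,w_2)|=\int_{J_1}\int_{J_2}K(x-y)\,w_1(x)\,w_2(y)\;dy\;dx
\qquad\text{for }0\leq w_i\in\cH^s_0(J_i).
\end{align}
To see this, translate~$w_2$ by~$\eps$ away from~$J_1$, use~\eqref{eq:cross},
and let~$\eps\downarrow0$. The left-hand side converges by continuity of
translations in~$H^s(\R)$, and the right-hand side by monotone convergence.

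\subsection{The Green function of an interval}
For a bounded open interval~$J$ there is a kernel~$G$ on~$J\times J$,
\textit{positive} and continuous off the diagonal, such that for
every~$f\in C^\infty_c(J)$ the function~$Gf=\int_JG(\cdot,y)f(y)\,dy$ belongs
to~$\cH^s_0(J)$ and
\begin{align}\label{eq:green}
\cE_s(Gf,v)=\int_Jfv\qquad\text{for all }v\in\cH^s_0(J).
\end{align}
Indeed, for~$J=(-1,1)$ \textit{Boggio's formula} says that~$G(x,y)$ is a
positive constant times
\begin{align*}
|x-y|^{2s-1}\int_0^{(1-x^2)(1-y^2)/|x-y|^2}\frac{t^{s-1}}{\sqrt{1+t}}\;dt.
\end{align*}
See~\cite[Theorem~1.1]{ajs-green} and~\cite[Theorem~1]{dg}; the case~$s\leq1$ is
classical.

\section{A majorant with no larger energy}

\begin{lemma}\label{lem:one}
Let~$J$ be a bounded open interval and~$u\in\cH^s_0(J)$. There
is~$w\in\cH^s_0(J)$ with~$w\geq|u|$ and~$\cE_s(w)=\cE_s(u)$.
\end{lemma}
\begin{proof}
Let~$p$ be the $\cE_s$-nearest point to~$u$ in the closed convex cone of
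nonnegative elements of~$\cH^s_0(J)$, and let~$q=p-u$. Comparing~$p$ with~$p+tv$
for small~$t>0$, and with~$(1+t)p$ for small~$|t|$, gives
\begin{align*}
\cE_s(q,v)\geq0\quad\text{for }0\leq v\in\cH^s_0(J),\qquad\cE_s(q,p)=0.
\end{align*}
Take~$v=Gf$ with~$0\leq f\in C^\infty_c(J)$. Then~$\int_Jfq\geq0$
by~\eqref{eq:green}, so~$q\geq0$. Therefore~$w=p+q$ satisfies~$w\geq|p-q|=|u|$,
and~$\cE_s(p+q)=\cE_s(p-q)$ by orthogonality.
\end{proof}

\begin{definition}\label{def:T}
Let~$\Omega\subset\R$ be open with~$\ell=|\Omega|\in(0,\infty)$. Its
\textit{gap-closing map} is
\begin{align*}
T:\R\to[0,\ell],\qquad T(x)=|\Omega\cap(-\infty,x)|.
\end{align*}
\end{definition}
The map~$T$ translates the components of~$\Omega$, in their order, onto disjoint
intervals which fill~$(0,\ell)$ up to a null set. Hence the
rule~$u^\flat(T(x))=u(x)$, $x\in\Omega$, defines a linear
isometry~$u\mapsto u^\flat$ from~$L^2(\Omega)$ onto~$L^2(0,\ell)$. Moreover,
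\begin{align}\label{eq:lip}
|T(x)-T(y)|\leq|x-y|\qquad\text{for }x,y\in\R.
\end{align}

\begin{proposition}\label{prop:main}
For every~$u\in\cH^s_0(\Omega)$ there is~$w\in\cH^s_0(0,\ell)$ such that
\begin{align}\label{eq:main}
w\geq|u^\flat|\qquad\text{and}\qquad\cE_s(w)\leq\cE_s(u).
\end{align}
\end{proposition}
\begin{proof}
Suppose first that~$u\in C^\infty_c(\Omega)$, so that~$\supp u$ meets a finite
number~$N$ of components of~$\Omega$. We show by induction on~$N$ that, for any
open interval~$J$ with~$T(\supp u)\subset J\subset(0,\ell)$,
some~$w\in\cH^s_0(J)$ satisfies~\eqref{eq:main}. If~$N\leq1$, then~$u^\flat$ is
a translate of~$u$ and Lemma~\ref{lem:one} applies.

If~$N\geq2$, pick~$a\notin\Omega$ between two of these components, and
write~$u=u_1+u_2$ with~$u_1=u\1_{(-\infty,a)}$ and~$u_2=u\1_{(a,\infty)}$. These
functions belong to~$C^\infty_c(\Omega)$, their supports are disjoint, and each
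support meets fewer than~$N$ components. The point~$T(a)$ divides~$J$ into two
open intervals~$J_i\supset T(\supp u_i)$, $i=1,2$. By induction there
are~$w_i\in\cH^s_0(J_i)$ with~$w_i\geq|u_i^\flat|$
and~$\cE_s(w_i)\leq\cE_s(u_i)$. By~\eqref{eq:cross}, \eqref{eq:lip},
and~\eqref{eq:touch},
\begin{align*}
|\cE_s(u_1,u_2)|
&\leq\int_\Omega\int_\Omega K(x-y)\,|u_1(x)|\,|u_2(y)|\;dx\;dy\\
&\leq\int_\Omega\int_\Omega K\big(T(x)-T(y)\big)\,w_1(T(x))\,w_2(T(y))\;dx\;dy
=|\cE_s(w_1,w_2)|.
\end{align*}
Choose~$\sigma\in\{-1,1\}$ with~$\sigma\cE_s(w_1,w_2)\leq0$. Then
\begin{align*}
\cE_s(w_1+\sigma w_2)
&=\cE_s(w_1)+\cE_s(w_2)-2|\cE_s(w_1,w_2)|\\
&\leq\cE_s(u_1)+\cE_s(u_2)+2\cE_s(u_1,u_2)=\cE_s(u).
\end{align*}
Also~$|w_1+\sigma w_2|=w_1+w_2\geq|u^\flat|$, because~$J_1\cap J_2=\emptyset$.
Applying Lemma~\ref{lem:one} to~$w_1+\sigma w_2\in\cH^s_0(J)$ completes the
induction.

For general~$u$, take~$u_k\in C^\infty_c(\Omega)$ converging to~$u$
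in~$H^s(\R)$. The corresponding~$w_k$ are bounded in~$\cH^s_0(0,\ell)$, so a
subsequence converges weakly to some~$w$. The
inequalities~$w_k\pm u_k^\flat\geq0$ and~$\cE_s(w_k)\leq\cE_s(u_k)$ pass to the
limit and give~\eqref{eq:main}.
\end{proof}

\section{The Faber-Krahn inequality}

\subsection{The inequality and the case of equality}

\begin{theorem}\label{thm:fk}
Let~$s>0$ and let~$\Omega\subset\R$ be open with~$|\Omega|=2$. Then
\begin{align*}
\lambda(-1,1)\leq\lambda(\Omega).
\end{align*}
For~$s>1/2$, equality holds exactly when~$\Omega$ is an interval.
For~$s\leq1/2$, equality implies that~$\Omega$ is an interval up to a null set.
\end{theorem}
\begin{proof}
Let~$\varphi$ be a first eigenfunction of~$\Omega$ with~$\|\varphi\|=1$, and
let~$w\in\cH^s_0(0,2)$ be its majorant from Proposition~\ref{prop:main}.
Since~$\|w\|\geq\|\varphi^\flat\|=1$,
\begin{align}\label{eq:chain}
\lambda(-1,1)=\lambda(0,2)\leq\lambda(0,2)\,\|w\|^2\leq\cE_s(w)
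\leq\cE_s(\varphi)=\lambda(\Omega).
\end{align}

Assume now that equality holds. Then~$\|w\|=1$, so~$w\circ T=|\varphi|$ a.e.\
in~$\Omega$, and~$w\geq0$ is a first eigenfunction of~$(0,2)$. Testing its
equation with~$Gf$, for~$0\leq f\in C^\infty_c(0,2)$, and
using~\eqref{eq:green}, we find
\begin{align}\label{eq:pos}
w(y)=\lambda(0,2)\int_0^2G(x,y)\,w(x)\;dx>0\qquad\text{for a.e. }y\in(0,2).
\end{align}

If~$s>1/2$, convergence in~$H^s(\R)$ is uniform. So~$w$ and~$\varphi$ are
continuous, $\varphi=0$ outside~$\Omega$, and~$w\circ T=|\varphi|$
on~$\overline\Omega$. By~\eqref{eq:pos} and Fatou's lemma,~$w>0$ at every point
of~$(0,2)$. If~$\Omega$ had two distinct components, the right endpoint~$a$ of
the left one would satisfy~$0<T(a)<2$ and~$w(T(a))=|\varphi(a)|=0$, a
contradiction. Hence~$\Omega$ is an interval. The converse holds by translation
invariance.

If~$s\leq1/2$, then~$\cE_s(v)$ is a fixed positive multiple
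of~$\lim_{M\uparrow\infty}E_M(v)$, where~$k_M(r)=\min\{M,|r|^{-1-2s}\}$ and
\begin{align*}
E_M(v)&=\frac12\int_\R\int_\R k_M(x-y)\big(v(x)-v(y)\big)^2\;dx\;dy\\
&=\|v\|^2\int_\R k_M-\int_\R\int_\R k_M(x-y)\,v(x)\,v(y)\;dx\;dy.
\end{align*}
It follows that
\begin{align*}
E_M(\varphi)-E_M(w)\geq\int_\Omega\int_\Omega
\Big[k_M\big(T(x)-T(y)\big)-k_M(x-y)\Big]\,|\varphi(x)\varphi(y)|\;dx\;dy.
\end{align*}
The left-hand side tends to zero, the bracket is nonnegative by~\eqref{eq:lip},
and~$\varphi\neq0$ a.e.\ in~$\Omega$ by~\eqref{eq:pos}. Fatou's lemma
gives~$|x-y|=|T(x)-T(y)|\leq2$ for a.e.~$x,y\in\Omega$. As~$|\Omega|=2$, this is
the claim.
\end{proof}

\begin{remark}
For~$s\leq1/2$ the null set cannot be omitted: points have zero capacity, so
removing one from an interval does not change~$\cH^s_0$.
\end{remark}

\begin{remark}
The bound in~\eqref{eq:main} is pointwise, so it
gives~$\|w\|_{L^p}\geq\|u\|_{L^p}$ for every~$p\geq1$. Intervals therefore also
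minimize~$\inf_u\cE_s(u)/\|u\|_{L^p}^2$ at fixed measure. The case~$p=1$ is the
Saint-Venant inequality for the torsional rigidity.
\end{remark}

\subsection{An example with three intervals}\label{par:example}

This paragraph is independent of the proof above. Let~$s\in(2k-1,2k)$
with~$k\in\N$, so that~$c_s=-\Gamma(1+2s)\sin(\pi s)/\pi$ is positive, and let
\begin{align*}
D=(-2,-1)\cup(1,2),\qquad\Omega=D\cup(-\eps,\eps),\qquad0<\eps<1/2.
\end{align*}
We claim that, for small~$\eps$, every first eigenfunction of~$\Omega$ changes
sign inside some component. By scaling, the same happens on a set of measure~$2$.

Let~$\mu$ be the least Rayleigh quotient of an even function in~$\cH^s_0(D)$. It
is attained at some~$v+\check v$, where~$0\neq v\in\cH^s_0(1,2)$
and~$\check v(x)=v(-x)$. By~\eqref{eq:cross},
\begin{align*}
\cE_s(v,\check v)=\frac{c_s}{\Gamma(1+2s)}\int_0^\infty t^{2s}
\bigg(\int_1^2v(x)\,e^{-tx}\;dx\bigg)^2dt>0,
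\end{align*}
so testing with~$v-\check v$ gives~$\lambda(D)<\mu$. For an
even~$u\in\cH^s_0(\Omega)$, write~$u_D=u\1_D$ and~$u_0=u-u_D$. Again
by~\eqref{eq:cross},
\begin{align*}
\cE_s(u)\geq\mu\|u_D\|^2+\eps^{-2s}\lambda(-1,1)\|u_0\|^2-C\|u_D\|\,\|u_0\|,
\end{align*}
with~$C$ depending only on~$s$. For small~$\eps$ and all such~$u\neq0$, this
exceeds~$\lambda(D)\|u\|^2\geq\lambda(\Omega)\|u\|^2$. The first eigenspace is
invariant under reflection, so every first eigenfunction~$\varphi$ is odd.

If~$\varphi$ did not change sign in any component, it would vanish
in~$(-\eps,\eps)$, and we could assume~$\varphi\geq0$, $\varphi\not\equiv0$
in~$(1,2)$. Testing its equation with a
nontrivial~$0\leq\psi\in C^\infty_c(0,\eps)$ would give the contradiction
\begin{align*}
0=\cE_s(\varphi,\psi)=c_s\int_0^\eps\int_1^2\psi(x)\,\varphi(y)
\Big[(y-x)^{-1-2s}-(y+x)^{-1-2s}\Big]\;dy\;dx>0.
\end{align*}

\appendix

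\section{Other forms of the Dirichlet condition}\label{sec:app}

One may impose the Dirichlet condition by asking only that~$u\in H^s(\R)$ vanish
a.e.\ outside~$\Omega$. We show that the inequality survives, even for
measurable sets. This includes the convention of~\cite[Section~2]{aj},
where~$u=0$ outside~$\overline\Omega$, whenever~$|\partial\Omega|=0$. With that
convention and~$|\partial\Omega|>0$, the relevant measure
is~$|\overline\Omega|$, as a dense open subset of a long interval shows, and one
applies the result below to a dilate of~$\overline\Omega$.

\begin{lemma}\label{lem:approx}
Let~$u\in H^s(\R)$ vanish a.e.\ outside a measurable set~$A$ of finite measure.
There are bounded open sets~$\Omega_\delta$
and~$u_\delta\in C^\infty_c(\Omega_\delta)$ such
that~$|\Omega_\delta\triangle A|\to0$ and~$u_\delta\to u$ in~$H^s(\R)$
as~$\delta\downarrow0$.
\end{lemma}
\begin{proof}
Fix an integer~$m>s$, and define the smooth function~$U=U_\delta$
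by~$\cF U=\1_{\{|\xi|<1/\delta\}}\cF u$. By dominated convergence,~$U\to u$
in~$H^s(\R)$ and
\begin{align}\label{eq:small}
\|U-u\|+\delta^m\|U^{(m)}\|=o(\delta^s).
\end{align}
Call~$Q=[j\delta,(j+1)\delta]$, $j\in\Z$, \textit{sparse}
if~$|Q\setminus A|\geq\delta/2$. All but finitely many~$Q$ are sparse.
Let~$\Omega_\delta$ be the complement of the union of the sparse intervals.
Then~$\1_{\Omega_\delta}$ is a best~$L^1$ approximation of~$\1_A$ by step
functions on this grid, so~$|\Omega_\delta\triangle A|\to0$.

For sparse~$Q$, with concentric triple~$3Q$, we have
\begin{align}\label{eq:poincare}
\sum_{i=0}^m\delta^i\|U^{(i)}\|_{L^2(3Q)}
\leq C\Big(\|U\|_{L^2(Q\setminus A)}+\delta^m\|U^{(m)}\|_{L^2(3Q)}\Big),
\end{align}
where~$C$ depends only on~$m$. Indeed, by scaling and Taylor's formula it is
enough to check this for~$\delta=1$ and for a polynomial~$P$ of degree less
than~$m$. By Chebyshev's inequality,~$|P|\leq2\|P\|_{L^2(Q\setminus A)}$ on a
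subset of~$Q$ of measure at least~$1/4$. This subset contains~$m$ points at
mutual distance at least~$1/(8m)$, and Lagrange interpolation at these points
gives the bound.

Take a smooth~$\chi$ which equals~$1$ near every sparse~$Q$, is supported in the
union of their triples, and satisfies~$|\chi^{(i)}|\leq C\delta^{-i}$
for~$0\leq i\leq m$. Since~$U=U-u$ a.e.\ outside~$A$, squaring and
summing~\eqref{eq:poincare} and using~\eqref{eq:small} yields
\begin{align*}
\|\chi U\|+\delta^m\|(\chi U)^{(m)}\|=o(\delta^s).
\end{align*}
As~$|\xi|^{2s}\leq\delta^{-2s}(1+|\delta\xi|^{2m})$, we get~$\chi U\to0$
in~$H^s(\R)$. We take~$u_\delta=(1-\chi)U$.
\end{proof}

\begin{proposition}
Let~$u\in H^s(\R)$, $\|u\|=1$, vanish a.e.\ outside a measurable set~$A$
with~$|A|=2$. Then~$\cE_s(u)\geq\lambda(-1,1)$, and equality implies that~$A$ is
an interval up to a null set.
\end{proposition}
\begin{proof}
Take~$\Omega_\delta$ and~$u_\delta$ from Lemma~\ref{lem:approx}, with
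gap-closing maps~$T_\delta$ and majorants~$w_\delta$ from
Proposition~\ref{prop:main}. Along a sequence,~$w_\delta$ converges weakly
in~$H^s(\R)$ and strongly in~$L^2(\R)$ to some~$w\in\cH^s_0(0,2)$
with~$\cE_s(w)\leq\cE_s(u)$. The maps~$T_\delta$ converge uniformly
to~$T(x)=|A\cap(-\infty,x)|$, which carries Lebesgue measure on~$A$ to Lebesgue
measure on~$(0,2)$. The contractions~$v\mapsto\1_{\Omega_\delta}\,v\circ T_\delta$
of~$L^2(\R)$ converge to~$v\mapsto\1_A\,v\circ T$ on~$C_c(\R)$, hence on all
of~$L^2(\R)$. Therefore~$w\circ T\geq|u|$ a.e.\ in~$A$, and the inequality
follows as in~\eqref{eq:chain}.

In the case of equality,~$w$ is a first eigenfunction of~$(0,2)$,
and~$|u|=w\circ T>0$ a.e.\ in~$A$ by~\eqref{eq:pos}. If~$s>1/2$, we may
therefore replace~$A$ by the open set~$\{u\neq0\}$, which differs from it by a
null set. The last two paragraphs of the proof of Theorem~\ref{thm:fk} now apply
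with~$u$ and~$A$ in place of~$\varphi$ and~$\Omega$.
\end{proof}

\end{document}
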